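\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bP}{{\bf \Phi}}
\newcommand{\htop}{h_{\rm top}}

\begin{document}

\title[Lyapunov spectrum at negative parameters]
{Lyapunov spectrum of sub-additive potentials at negative parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Huang determined the Lyapunov spectrum of an asymptotically sub-additive potential at the one-sided derivatives of the pressure function at positive parameters. We extend their theorem to all real parameters, with no irreducibility or quasi-multiplicativity assumption. If the entropy map is upper semi-continuous and ergodic measures are entropy dense, then every exponent interior to the range given by negative parameters, phase transitions included, is taken by ergodic measures whose entropies approach the Legendre transform of the pressure. Entropy density is necessary for the high dimensional form of this result. We also treat the endpoints of the range. On full shifts we characterize the upper semi-continuous functions that are Lyapunov spectra of sub-multiplicative functions on words. The only non-trivial constraint is concavity to the left of the first maximum.
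\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

This paper concerns the increasing part of the Lyapunov spectrum of a general sub-additive potential. It is motivated by the work of Feng and Huang \cite{FH} on the decreasing part, and by their question of how much of the multifractal formalism survives when nothing beyond sub-additivity is assumed.

We begin with notation and background. A {\it topological dynamical system} (TDS) $(X,T)$ is a continuous self-map $T$ of a compact metric space $(X,d)$. We write $\M(X,T)$ and $\E(X,T)$ for the sets of invariant and of ergodic probability measures, $h_\mu(T)$ for the entropy of $\mu$, and $\htop(T,Y)$ for Bowen's entropy of a set $Y\subseteq X$ \cite{Bow}. We adopt the convention
$$\htop(T,\emptyset)=\sup\emptyset=-\infty.$$

A {\it potential} is a sequence $\Phi=\{f_n\}_{n=1}^\infty$, where $f_n=\log\phi_n$ and $\phi_n$ is a non-negative continuous function on $X$. It is {\it sub-additive} if $f_{n+m}\le f_n+f_m\circ T^n$ for all $n,m$. It is {\it asymptotically sub-additive} if for each $\epsilon>0$ some sub-additive potential $\{g_n\}$ satisfies $g_n-\epsilon n\le f_n\le g_n+\epsilon n$ for all large $n$. For such a $\Phi$ put
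$$
\lambda_\Phi(x)=\lim_{n\to\infty}\frac{f_n(x)}n,\qquad
\Phi_*(\mu)=\lim_{n\to\infty}\frac1n\int f_n\,d\mu,
$$
and let $E_\Phi(\alpha)$ be the set of points where $\lambda_\Phi$ exists and equals $\alpha$. The {\it Lyapunov spectrum} of $\Phi$ is the function $\alpha\mapsto\htop(T,E_\Phi(\alpha))$. When $\htop(T)<\infty$, it is to be compared with the Legendre transform of the pressure function:
\begin{equation}\label{e-P}
\begin{split}
P_\Phi(q)&=\sup\{h_\mu(T)+q\Phi_*(\mu):\ \mu\in\M(X,T)\},\\
H_\Phi(\alpha)&=\inf\{P_\Phi(q)-\alpha q:\ q\in\R\}.
\end{split}
\end{equation}
For $q>0$, $P_\Phi(q)$ equals the topological pressure $P(T,q\Phi)$ \cite{CFH}. For $q<0$, it is the super-additive pressure of \cite{CPZ}, and it is finite exactly when $\inf_\mu\Phi_*(\mu)>-\infty$. We call an asymptotically sub-additive potential with this property {\it admissible}. An example is $\phi_n(x)=\|M(T^{n-1}x)\cdots M(x)\|$ for any continuous $M:X\to GL(d,\R)$.

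Feng and Huang \cite[Theorem 1.3]{FH} proved that if $\htop(T)<\infty$ and the entropy map is upper semi-continuous, then
\begin{equation}\label{e-MF}
\htop(T,E_\Phi(\alpha))=H_\Phi(\alpha)
\end{equation}
whenever $\alpha=P_\Phi'(t-)$ or $\alpha=P'_\Phi(t+)$ for some $t>0$. This leaves out the parameters $t\le0$. It also leaves out the interval $(P'_\Phi(t-),P'_\Phi(t+))$, which we call the {\it gap} at $t$. Example 1.1 of \cite{FH} shows that \eqref{e-MF} can fail in a gap at a positive parameter.

As far as we know, all earlier results at negative parameters need more structure. For additive potentials, to which asymptotically additive ones reduce \cite{Cun}, ergodic measures with prescribed averages were obtained in \cite{BS,Cli,DHT}. Feng \cite{Fen} proved the formalism for irreducible tuples of matrices, and \cite[Section 4.4]{FH} extends this to functions on words satisfying a quasi-multiplicativity condition. D\'iaz, Gelfert and Rams \cite{DGR} treated a class of elliptic $SL(2,\R)$ cocycles. For typical cocycles, which are quasi-multiplicative by a theorem of Park \cite{Par}, the vector of all Lyapunov exponents was studied by Mohammadpour \cite{Moh} and by Mohammadpour and Varandas \cite{MV}. The difficulty in general is that $\Phi_*$ is only upper semi-continuous. For $q<0$ compactness gives no equilibrium state, and an ergodic measure close to $\mu$ may have a much smaller exponent than $\mu$.

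To state our results we need two notions. We say that $(X,T)$ is {\it entropy dense} if for each $\mu\in\M(X,T)$ and $\epsilon>0$, every neighborhood of $\mu$ contains an ergodic $\nu$ with $h_\nu(T)>h_\mu(T)-\epsilon$. This holds under specification and under much weaker conditions, for instance for transitive subshifts of finite type and $\beta$-shifts \cite{EKW,PS}. We call a set $Z\subseteq X$ {\it negligible} if it is a countable union of compact sets and $\mu(Z)=0$ for all $\mu\in\M(X,T)$. We write $P'_\Phi(\pm\infty)=\lim_{q\to\pm\infty}P_\Phi(q)/q$.

\begin{thm}\label{thm-1}
Let $(X,T)$ be an entropy dense TDS such that $\htop(T)<\infty$ and the entropy map is upper semi-continuous. Let $\Phi$ be any admissible potential. Then for every $\alpha\in(P'_\Phi(-\infty),P'_\Phi(0-))$,
$$
\htop(T,E_\Phi(\alpha))\ge\sup\{h_\nu(T):\ \nu\in\E(X,T),\ \Phi_*(\nu)=\alpha\}=H_\Phi(\alpha)\ge0.
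$$
Moreover there is a negligible set $Z$ such that $\htop(T,E_\Phi(\alpha)\setminus Z)=H_\Phi(\alpha)$ for all these $\alpha$.
\end{thm}

Thus the gaps at negative parameters are always filled by ergodic measures. In contrast, the largest exponent of a continuous cocycle can be isolated \cite{Boc}.

The endpoints need a different argument, because the value $P'_\Phi(-\infty)=\inf\Phi_*$ need not be attained by an invariant measure (see \cite{BR}). We reach them for asymptotically $h$-expansive systems, which include expansive maps. Say that $\Phi$ has {\it tempered variation} if each $\phi_n$ is positive and
$$
\lim_{\rho\to0}\limsup_{n\to\infty}\frac1n\sup\{|f_n(x)-f_n(y)|:\ d_n(x,y)\le\rho\}=0,
$$
where $d_n(x,y)=\max_{0\le i<n}d(T^ix,T^iy)$. Put
$$\Gamma_\Phi=\bigcup_{t\ge0}\big(P'_\Phi(t-),P'_\Phi(t+)\big).$$

\begin{thm}\label{thm-2}
Let $(X,T)$ be an entropy dense, asymptotically $h$-expansive TDS, and let $\Phi$ be any admissible potential.
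\begin{itemize}
\item[(i)] For every $\alpha\in\R\setminus\Gamma_\Phi$ and every negligible set $Z$,
$$\htop(T,E_\Phi(\alpha)\setminus Z)\ge H_\Phi(\alpha).$$
There is a negligible $Z$ for which equality holds at all these $\alpha$.
\item[(ii)] Assume in addition that $(X,T)$ has the specification property and $\Phi$ has tempered variation. Then $P_\Phi(q)=P(T,q\Phi)$ for all $q\in\R$, and \eqref{e-MF} holds for every $\alpha\in\R\setminus\Gamma_\Phi$.
\end{itemize}
\end{thm}

Without tempered variation the negligible set cannot be dispensed with, even for Lipschitz matrix cocycles (Example \ref{ex-1}).

Part (ii) applies to every {\it word potential} on the full shift over $m\ge2$ symbols. By this we mean that $\phi_n(x)=\phi(x_0\ldots x_{n-1})$, where $\phi(vw)\le\phi(v)\phi(w)$ and $\phi(w)\ge c^{|w|}$ for all words $v,w$ and some $c>0$. The norm of products of any tuple of invertible matrices, reducible or not, is of this form. The next theorem shows that the set $\Gamma_\Phi$ must be excluded, and that the spectrum on it is essentially arbitrary. For realization problems in the additive case, see \cite{HLT}.

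\begin{thm}\label{thm-3}
Let $F:\R\to\{-\infty\}\cup[0,\log m]$ be upper semi-continuous. Then $F$ is the Lyapunov spectrum of a word potential on the full shift over $m$ symbols if and only if the set $\{F\ge0\}$ is bounded, $F$ takes the value $\log m$, and $F$ is concave on $(-\infty,\alpha_0]$, where $\alpha_0=\min\{\alpha:F(\alpha)=\log m\}$.
\end{thm}

We also consider families $\bP=(\Phi_1,\ldots,\Phi_k)$ of admissible potentials. Let $\bP_*=((\Phi_1)_*,\ldots,(\Phi_k)_*)$ and $E_\bP(\ba)=\bigcap_iE_{\Phi_i}(a_i)$, and define $P_\bP$ and $H_\bP$ on $\R^k$ by \eqref{e-P} with inner products. Let $D_\bP$ be the interior of
$$\bigcup\{\partial P_\bP(\bt):\ t_1<0,\ldots,t_k<0\}$$
relative to the affine hull of $\bP_*(\M(X,T))$, where $\partial$ denotes the subdifferential. In this setting entropy density is exactly the right hypothesis.

\begin{thm}\label{thm-4}
Let $(X,T)$ be a TDS such that $\htop(T)<\infty$ and the entropy map is upper semi-continuous. Then $(X,T)$ is entropy dense if and only if $\htop(T,E_\bP(\ba))\ge H_\bP(\ba)$ for every finite family $\bP$ of admissible potentials and every $\ba\in D_\bP$.
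\end{thm}

\begin{re}
(i) To prove Theorem \ref{thm-1} we alternate two operations. Approximating by an ergodic measure may lower the exponent, and a convex combination restores it. On the increasing part of the spectrum each restoration {\it gains} entropy in proportion to its size, so the sizes are summable and the limit is ergodic. Bounding a total displacement by the gain in a bounded functional is the idea of Ekeland's principle \cite{Eke}. Ergodic limits of summable corrections appear in \cite{GIKN}.

(ii) We do not treat parameters $\bt$ with coordinates of both signs, and we do not describe spectra that fail to be upper semi-continuous.
\end{re}

The paper is arranged as follows. Section \ref{S-2} contains preliminaries. In Section \ref{S-3} we prove a high dimensional version of Theorem \ref{thm-1} and deduce Theorems \ref{thm-1} and \ref{thm-4}. Theorem \ref{thm-2} is proved in Section \ref{S-4}, and Theorem \ref{thm-3} in Section \ref{S-5}. Section \ref{S-6} gives the example. Appendix \ref{A} collects the properties of potentials that we use.

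\section{Preliminaries}\label{S-2}

In this section we recall facts on entropy and convex duality, and we prove two lemmas on negligible sets. We write $S_nu=\sum_{i=0}^{n-1}u\circ T^i$. On $\R^k$, $|\cdot|$ is the maximum norm, ${\bf 1}=(1,\ldots,1)$, and inequalities are coordinatewise.

\subsection{Topological entropy and pressure}\label{S-2.1}
Let $B_n(y,\gamma)$ be the open $d_n$-ball. For $Y\ne\emptyset$, $\htop(T,Y)$ is the infimum of those $s\ge0$ such that, for all $\gamma>0$ and $N$, the set $Y$ has a countable cover by balls $B_{n_i}(y_i,\gamma)$ with $n_i\ge N$ and $\sum_ie^{-sn_i}\le1$. Let $V(x)$ be the set of limit points of $\frac1n\sum_{i=0}^{n-1}\delta_{T^ix}$. We use the following results of Bowen (see \cite{Bow} and \cite[Proposition 2.1, Lemma 4.1]{FH}).
\begin{itemize}
\item[(B1)] $\htop(T,\bigcup_iY_i)=\sup_i\htop(T,Y_i)$ for countable unions.
\item[(B2)] If $\mu\in\M(X,T)$ and $\mu(Y)=1$, then $\htop(T,Y)\ge h_\mu(T)$.
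\item[(B3)] The set $R(s)=\{x:\ h_\mu(T)\le s\text{ for some }\mu\in V(x)\}$ has entropy at most $s$.
\end{itemize}

The system is {\it asymptotically $h$-expansive} \cite{Mis} if for each $\kappa>0$ there is $\gamma>0$ with the following property: for each $\rho>0$ and all large $M$, every set of $d_M$-diameter at most $2\gamma$ is a union of at most $e^{\kappa M}$ sets of $d_M$-diameter at most $\rho$. Such a system has finite entropy and an upper semi-continuous entropy map \cite{Mis}.

The topological pressure is $P(T,q\Phi)=\lim_{\gamma\to0}\limsup_n\frac1n\log P_n(q,\gamma)$, where $P_n(q,\gamma)$ is the supremum of $\sum_{x\in J}\phi_n(x)^q$ over the $(n,\gamma)$-separated sets $J$.

\subsection{Conjugates of pressure functions}\label{S-2.2}
Assume $\htop(T)<\infty$ and let $\bP$ be a family of admissible potentials. The set $A=\bP_*(\M(X,T))$ is bounded and convex. So is the closure $\A$ of $\{(\bP_*(\mu),h_\mu(T)):\mu\in\M(X,T)\}$. Convex duality (see \cite[Sections 12 and 23]{Roc} and \cite[Corollary 2.5]{FH}) gives
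\begin{align}
H_\bP(\ba)&=\sup\{s:\ (\ba,s)\in\A\}&&(\ba\in\R^k),\label{e-H1}\\
H_\bP(\ba)&=\sup\{h_\mu(T):\ \bP_*(\mu)=\ba\}&&(\ba\in{\rm ri}(A)),\label{e-H2}
\end{align}
where ${\rm ri}$ is the relative interior. The function $H_\bP$ is concave, and it is continuous on ${\rm ri}(A)$. Moreover $\ba\in\partial P_\bP(\bt)$ if and only if
\begin{equation}\label{e-H3}
H_\bP(\bb)\le H_\bP(\ba)-\bt\cdot(\bb-\ba)\qquad\text{for all }\bb\in\R^k.
\end{equation}
The union of all the sets $\partial P_\bP(\bt)$ lies between ${\rm ri}(A)$ and $\overline A$. In particular $D_\bP\subseteq{\rm ri}(A)$.

For $k=1$ we have $\overline A=[P'_\Phi(-\infty),P'_\Phi(\infty)]$. On this interval $H_\Phi$ increases strictly up to $P'_\Phi(0-)$, equals $\htop(T)$ on $[P'_\Phi(0-),P'_\Phi(0+)]$, and then decreases strictly.

\subsection{Negligible sets}

\begin{lem}\label{lem-up}
Let $(X,T)$ be a TDS with $\htop(T)<\infty$, and $\bP$ a family of admissible potentials. There is a negligible set $Z$ such that for all $\ba\in\R^k$,
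\begin{align*}
\htop(T,E_\bP(\ba)\setminus Z)&\le\lim_{\epsilon\to0}\sup\{h_\nu(T):\ \nu\in\E(X,T),\ |\bP_*(\nu)-\ba|<\epsilon\}\\
&\le H_\bP(\ba).
\end{align*}
\end{lem}

\begin{proof}
Let $s\ge0$. By (B3), for each $l\ge1$ we can cover $R(s)$ by balls $B_{n_i}(y_i,1/l)$ with $n_i\ge l$ and $\sum_i e^{-(s+1/l)n_i}\le1$. Let $W_s$ be the intersection over $l$ of the unions of these balls. It is a $G_\delta$ set with $\htop(T,W_s)\le s$, and it has full measure for each ergodic measure of entropy at most $s$. Put $W_s=\emptyset$ for $s<0$.

Write $\Phi_i=\{f_{n,i}\}$. For a closed box $Q\subset\R^k$ with rational vertices, let $K_Q$ be the set of $x$ such that $(f_{n,i}(x)/n)_{i=1}^k\in Q$ for all large $n$. Let
$$s_Q=\sup\{h_\nu(T):\ \nu\in\E(X,T),\ \bP_*(\nu)\in Q\}.$$
The set $K_Q$ is $\sigma$-compact, and an ergodic $\nu$ with $\nu(K_Q)>0$ satisfies $\bP_*(\nu)\in Q$. Hence $K_Q\setminus W_s$ is negligible for $s\ge s_Q$. Let $Z$ be the union of these sets over all $Q$ and all rational $s\ge s_Q$. For such $Q$ and $s$ we have $E_\bP(\ba)\setminus Z\subseteq W_s$ whenever $\ba$ is interior to $Q$. This gives the first inequality. The second follows from \eqref{e-H1}.
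\end{proof}

\begin{lem}\label{lem-xi}
For each negligible set $Z$ there is a sub-additive potential $\Xi=\{\xi_n\}$ such that $\Xi_*\equiv0$ and $\limsup_n\xi_n/n\le-1$ on $Z$.
\end{lem}

\begin{proof}
Write $Z$ as an increasing union of compact sets $Z_l$, $l\geq 1$. By Dini's theorem on $\M(X,T)$, there is a continuous $\chi_l\ge0$ which equals $2$ on $Z_l$ and has $\int\chi_l\,d\mu<2^{-l}$ for all invariant $\mu$. Hence some Birkhoff average $u_l$ of $\chi_l$ is less than $2^{-l}$ everywhere. Put
$$u=\sum_{l=1}^\infty u_l,\qquad \xi_n=S_nu-\sum_{l=1}^nS_{n-l+1}\chi_l.$$
The last sum has one non-negative term $\chi_l\circ T^i$ for each interval $[i,i+l)\subseteq[0,n)$, so $\Xi$ is sub-additive. Also $\Xi_*(\mu)=\int u\,d\mu-\sum_l\int\chi_l\,d\mu=0$. On $Z_l$ we have $\xi_n\le n-2(n-l+1)$ for $n\ge l$.
\end{proof}

\section{Ergodic measures with prescribed Lyapunov exponents}\label{S-3}

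\subsection{A high dimensional version of Theorem \ref{thm-1}}

\begin{thm}\label{thm-h}
Let $(X,T)$ be as in Theorem \ref{thm-1}, and let $\bP$ be a family of admissible potentials. Then for every $\ba\in D_\bP$,
$$\sup\{h_\nu(T):\ \nu\in\E(X,T),\ \bP_*(\nu)=\ba\}=H_\bP(\ba).$$
\end{thm}

\begin{proof}
Write $H=H_\bP$ and $\Phi_i=\{f_{n,i}\}$. The inequality $\le$ follows from \eqref{e-H1}. For the reverse we may assume, by Lemma \ref{lem-A}(i), that $|f_{n,i}|\le Cn$ with $C\ge2$. We divide the proof into four steps.

\medskip\noindent{\sl Step 1. Raising the exponents raises the entropy.}
Choose $\rho>0$ such that $\ba+S\subseteq D_\bP$, where $S$ is the set of vectors of norm $\rho$ parallel to the affine hull of $A$. Let $\bv\in S$ with $\bv\ge{\bf 0}$. Then $\ba+\bv\in\partial P_\bP(\bt')$ for some $\bt'$ with negative coordinates, and \eqref{e-H3} gives $H(\ba)\le H(\ba+\bv)+\bt'\cdot\bv<H(\ba+\bv)$. By compactness of $S$ and continuity of $H$, there is $c>0$ such that
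\begin{equation}\label{e-gain}
H(\ba+\bv)>H(\ba)+2c\qquad\text{if }\bv\in S\text{ and }\bv\ge-c{\bf 1}.
\end{equation}
Apply \eqref{e-H3} also at $\ba$. It shows that for all small $\epsilon>0$,
\begin{equation}\label{e-cap}
h_\nu(T)\le H(\ba)+c\qquad\text{if }\bP_*(\nu)\le\ba+\epsilon{\bf 1}.
\end{equation}
Fix such an $\epsilon$ and put $\epsilon_j=2^{-j}\epsilon$.

\medskip\noindent{\sl Step 2. The iteration.}
Let $(\varphi_l)$ be dense in the unit ball of $C(X)$. We construct invariant measures $\mu_j$ with $\bP_*(\mu_j)=\ba$, ergodic measures $\nu_j$, and increasing finite sets $\U_j$ of continuous functions of norm at most $C$. Start with $\U_0=\emptyset$, and use \eqref{e-H2} to choose $\mu_1$ with $h_{\mu_1}(T)>H(\ba)-\epsilon$.

Suppose $\mu_j$ and $\U_{j-1}$ are given. By entropy density and the upper semi-continuity of each $(\Phi_i)_*$, there is an ergodic $\nu_j$ such that
\begin{equation}\label{e-nu}
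\begin{gathered}
\bP_*(\nu_j)\le\ba+\epsilon_j{\bf 1},\qquad h_{\nu_j}(T)\ge h_{\mu_j}(T)-\epsilon_j,\\
\Big|\int u\,d\nu_j-\int u\,d\mu_j\Big|\le\epsilon_j\quad(u\in\U_{j-1}).
\end{gathered}
\end{equation}
For a large $n$ put $u_{j,i}=f_{n,i}/n$ $(i\le k)$ and $w_{j,l}=|S_n\varphi_l/n-\int\varphi_l\,d\nu_j|$ $(l\le j)$. By Lemma \ref{lem-A}(ii) and the ergodic theorem, we can choose $n$ so that
\begin{equation}\label{e-test}
\begin{gathered}
(\Phi_i)_*(\mu)\le\int u_{j,i}\,d\mu+\epsilon_j\quad\text{for all }\mu\in\M(X,T),\\
\int u_{j,i}\,d\nu_j\le a_i+2\epsilon_j,\qquad \int w_{j,l}\,d\nu_j\le\epsilon_j.
\end{gathered}
\end{equation}
Add these functions to $\U_{j-1}$ to form $\U_j$.

Let $\Delta_j=|\ba-\bP_*(\nu_j)|$ and $\theta_j=\Delta_j/(\rho+\Delta_j)$. If $\Delta_j=0$, put $\mu_{j+1}=\nu_j$. Otherwise let
$$\bv_j=\rho\,(\ba-\bP_*(\nu_j))/\Delta_j\in S,$$
and choose an invariant $\eta_j$ with $\bP_*(\eta_j)=\ba+\bv_j$. When $\bv_j\ge-c{\bf 1}$, we also require $h_{\eta_j}(T)>H(\ba)+2c$, which \eqref{e-H2} and \eqref{e-gain} permit. Put
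$$\mu_{j+1}=(1-\theta_j)\nu_j+\theta_j\eta_j.$$
Then $\bP_*(\mu_{j+1})=\ba$ by the choice of $\theta_j$.

\medskip\noindent{\sl Step 3. The corrections are summable.}
With $C_1=2+\htop(T)/c$, we claim that
\begin{equation}\label{e-sum}
h_{\mu_{j+1}}(T)\ge h_{\mu_j}(T)+c\,\theta_j-C_1\epsilon_j.
\end{equation}
This is clear if $\Delta_j=0$. If $\bv_j\ge-c{\bf 1}$, then $h_{\eta_j}(T)-h_{\nu_j}(T)>c$ by \eqref{e-cap}, and \eqref{e-sum} follows from \eqref{e-nu}. In the remaining case some coordinate of $\bv_j$ is less than $-c$, while $\bv_j\ge-(\rho\epsilon_j/\Delta_j){\bf 1}$ by \eqref{e-nu}. Hence $\theta_j\le\Delta_j/\rho<\epsilon_j/c$, and \eqref{e-sum} follows from $h_{\mu_{j+1}}(T)\ge h_{\nu_j}(T)-\theta_j\htop(T)$.

The entropy is bounded, so summing \eqref{e-sum} gives
$$\sum_j\theta_j<\infty\qquad\text{and}\qquad h_{\mu_j}(T)\ge H(\ba)-(1+C_1)\epsilon\quad\text{for all }j.$$

\medskip\noindent{\sl Step 4. The limit.}
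Let $\nu$ be a limit point of $(\mu_j)$. By upper semi-continuity, $\bP_*(\nu)\ge\ba$ and $h_\nu(T)\ge H(\ba)-(1+C_1)\epsilon$. For $u\in\U_j$, following the sequence $\nu_j,\mu_{j+1},\nu_{j+1},\ldots$ gives
$$\Big|\int u\,d\nu-\int u\,d\nu_j\Big|\le\delta_j:=\sum_{l\ge j}(2C\theta_l+\epsilon_{l+1}),$$
and $\delta_j\to0$. By \eqref{e-test}, $(\Phi_i)_*(\nu)\le a_i+3\epsilon_j+\delta_j$ for all $j$. Hence $\bP_*(\nu)=\ba$.

Let $\varphi_l^*$ be the Birkhoff limit of $\varphi_l$. For every $n$ it is the conditional expectation of $S_n\varphi_l/n$ on the invariant sets. So for $j\ge l$,
$$\int\Big|\varphi_l^*-\int\varphi_l\,d\nu_j\Big|\,d\nu\le\int w_{j,l}\,d\nu\le\epsilon_j+\delta_j.$$
Thus each $\varphi_l^*$ is constant $\nu$-a.e., and $\nu$ is ergodic. Since $C_1$ does not depend on $\epsilon$, the theorem follows.
\end{proof}

\subsection{Proofs of Theorems \ref{thm-1} and \ref{thm-4}}

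\begin{proof}[Proof of Theorem \ref{thm-1}]
For $k=1$, the set $D_\Phi$ contains $(P'_\Phi(-\infty),P'_\Phi(0-))$. An ergodic $\nu$ with $\Phi_*(\nu)=\alpha$ gives full measure to $E_\Phi(\alpha)\setminus Z$ for every negligible $Z$. Now apply Theorem \ref{thm-h}, (B2) and Lemma \ref{lem-up}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-4}]
The ``only if'' part follows from Theorem \ref{thm-h} and (B2).

For the converse, fix $\mu\in\M(X,T)$ and $\varphi_1,\ldots,\varphi_r\in C(X)$. Let ${\bf\Psi}$ be the family of additive potentials $\{S_n\varphi_i\}$, and $\bb={\bf\Psi}_*(\mu)$. We need ergodic measures with ${\bf\Psi}_*$ arbitrarily close to $\bb$ and entropy arbitrarily close to, or above, $h_\mu(T)$. By mixing $\mu$ with a small multiple of another invariant measure, we may assume that $\bb$ is in the relative interior of the range of ${\bf\Psi}_*$.

Let $Z$ be given by Lemma \ref{lem-up} for ${\bf\Psi}$, let $\Xi$ be given by Lemma \ref{lem-xi}, and put
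$$\bP=({\bf\Psi},-{\bf\Psi},\Xi),\qquad \ba=(\bb,-\bb,0).$$
Since ${\bf 1}\cdot\bP_*\equiv0$, the function $P_\bP$ is invariant under translation by multiples of ${\bf 1}$. So every subgradient of $P_\bP$ occurs at a parameter with negative coordinates. Hence $D_\bP={\rm ri}(A)$, which contains $\ba$. As $E_\bP(\ba)\subseteq E_{\bf\Psi}(\bb)\setminus Z$, the hypothesis gives
$$h_\mu(T)\le H_\bP(\ba)\le\htop(T,E_{\bf\Psi}(\bb)\setminus Z).$$
Lemma \ref{lem-up} now provides the required ergodic measures.
\end{proof}

\section{The multifractal formalism for all real parameters}\label{S-4}

\subsection{Level sets at the endpoints}
The following result produces points in a level set which may carry no invariant measure.

\begin{pro}\label{pro-end}
Let $\Phi$ be an admissible potential on a TDS $(X,T)$, and let $\alpha\in\R$. Let $\omega:\M(X,T)\to[0,\infty)$ be convex with $\inf\omega=0$. Assume that ergodic measures are dense in $\{\omega<\epsilon\}$ for every $\epsilon>0$, and that $\Phi_*(\mu)\to\alpha$ as $\omega(\mu)\to0$. Then for every negligible set $Z$:
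\begin{itemize}
\item[(i)] $E_\Phi(\alpha)\setminus Z\ne\emptyset$;
\item[(ii)] if $(X,T)$ is asymptotically $h$-expansive, then
$$\htop(T,E_\Phi(\alpha)\setminus Z)\ge\liminf_{\omega(\mu)\to0}h_\mu(T).$$
\end{itemize}
\end{pro}

Taking $\omega=\Phi_*-\inf\Phi_*$, we see that $E_\Phi(\inf\Phi_*)\ne\emptyset$ whenever $\E(X,T)$ is dense in $\M(X,T)$. This is a counterpart of the non-emptiness statement for the largest exponent in \cite[Theorem 1.1]{FH}.

In this subsection we assume that $\Phi$ has been truncated as in Lemma \ref{lem-A}(i). We need two lemmas. Both use a selection procedure familiar from proofs of Kingman's theorem (cf.\ \cite{Ste}). Suppose that some integers $i\in[0,M)$ are marked, and each carries an interval $[i,i+n(i))$ with $1\le n(i)\le N'$. Scanning from left to right, we select disjoint intervals of this family which lie in $[0,M)$ and cover every marked $i<M-N'$.

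\begin{lem}\label{lem-max}
Let $\epsilon>0$, $\theta\in(0,1)$, and let $\bar\nu\in\M(X,T)$ satisfy $|\lambda_\Phi-\alpha|\le\epsilon$ $\bar\nu$-a.e. There are a Borel set $G$ and a neighborhood $\mathcal V$ of $\bar\nu$ in $\M(X,T)$ such that:
\begin{itemize}
\item[(a)] $\nu(G)\ge1-\theta$ for every $\nu\in\mathcal V$ with $\Phi_*(\nu)\ge\alpha-\epsilon$;
\item[(b)] for each $L$ there is $N$ such that $|f_n(T^lx)-n\alpha|<24\epsilon n/\theta$ for all $x\in G$, $0\le l\le L$ and $n\ge N$.
\end{itemize}
\end{lem}

\begin{proof}
Take a real-valued sub-additive $\{g_n\}$ with $|f_n-g_n|\le\epsilon n$ for large $n$, and put $g_0=0$. For a large $p$, the function $u=g_p/p$ satisfies $\int|u-\alpha|\,d\bar\nu<3\epsilon$. Let $\mathcal V=\{\nu:\int|u-\alpha|\,d\nu<3\epsilon\}$. The sequence $R_n=S_nu-g_n$ is super-additive, and $R_n\ge-K$ for some $K\ge0$ by Lemma \ref{lem-A}(iii). Put $\delta=8\epsilon/\theta$, and let $G$ be the complement of the union of
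\begin{align*}
B_1&=\{x:\ |S_nu(x)-n\alpha|>\delta n\text{ for some }n\},\\
B_2&=\{x:\ R_n(x)>\delta n+K\text{ for some }n\}.
\end{align*}

Let $\nu$ be as in (a). The maximal ergodic theorem gives $\nu(B_1)\le3\epsilon/\delta$. Define $B_2'$ like $B_2$, but with $n\le N'$, and apply the selection procedure to the visits of an orbit to $B_2'$. Each selected interval $I$ contributes more than $\delta|I|+K$, and each complementary interval contributes at least $-K$. So
$$R_M(x)\ge\delta\,\#\{0\le i<M-N':\ T^ix\in B_2'\}-K.$$
On the other hand, $\lim_M\frac1M\int R_M\,d\nu\le(\alpha+3\epsilon)-(\alpha-2\epsilon)=5\epsilon$. Hence $\nu(B_2')\le5\epsilon/\delta$ for all $N'$, which proves (a).

For $x\in G$ and $l\le L$ we have
\begin{align*}
g_n(T^lx)&\le S_nu(T^lx)+K\le n(\alpha+\delta)+O(1),\\
g_n(T^lx)&\ge g_{n+l}(x)-g_l(x)\ge n(\alpha-2\delta)-O(1),
\end{align*}
where the error terms are uniform in $x$, $l$ and $n$. Since $\epsilon<\delta$, this proves (b).
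\end{proof}

\begin{lem}\label{lem-cov}
Let $(X,T)$ be asymptotically $h$-expansive and $0<s<s'$. There are $\gamma>0$, $\theta\in(0,1/4)$ and integers $N(L)$, $L\ge0$, with the following property. If each $C_n$ is a union of at most $e^{sn}$ closed $d_n$-balls of radius $\gamma$, then
\begin{equation}\label{e-cov}
\nu\Big(\bigcup_{n\ge N(L)}\bigcup_{l=0}^LT^{-l}C_n\Big)\le1-4\theta
\end{equation}
for every $L$ and every ergodic $\nu$ with $h_\nu(T)\ge s'$.
\end{lem}

\begin{proof}
Put $\kappa=(s'-s)/4$ and take $\gamma$ as in Section \ref{S-2.1}. Cover $X$ by $r$ sets of diameter at most $2\gamma$, and choose $\theta\in(0,1/4)$ with $4\theta\log r<\kappa$. Choose $N=N(L)$ so large that $(L+1)r^L\le e^{\kappa N}$ and $\big(\sum_{i\le M/N}\binom Mi\big)^2\le e^{\kappa M}$ for all $M$. Then for $n\ge N$, the set $C_n'=\bigcup_{l\le L}T^{-l}C_n$ is a union of at most $e^{(s+\kappa)n}$ pieces of $d_n$-diameter at most $2\gamma$.

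Suppose \eqref{e-cov} fails. Then $B'=\bigcup_{N\le n\le N'}C_n'$ has measure greater than $1-4\theta$ for some $N'$. Let $Y_M$ be the set of points which visit $B'$ at least $(1-4\theta)M$ times in $[0,M)$. For $x\in Y_M$, the selection procedure gives disjoint intervals $[i,i+n)$ with $n\ge N$ and $T^ix\in C_n'$, leaving at most $4\theta M+N'$ times uncovered. Record these intervals, a piece containing $T^ix$ for each of them, and one of the $r$ sets at each uncovered time. This covers $Y_M$ by at most
$$e^{\kappa M}e^{(s+\kappa)M}r^{4\theta M+N'}$$
sets of $d_M$-diameter at most $2\gamma$. For large $M$, passing to any fixed smaller diameter costs a further factor $e^{\kappa M}$. Almost every point lies in $Y_M$ for all large $M$. So (B1) and (B2) give $h_\nu(T)\le s+3\kappa+4\theta\log r<s'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-end}]
We prove both parts by one construction. If (i) holds and (ii) fails, there are $0<s<s'$ and $\omega_0>0$ such that $\htop(T,E_\Phi(\alpha)\setminus Z)<s$, and $h_\mu(T)\ge s'$ whenever $\omega(\mu)<\omega_0$. Take $\gamma$, $\theta$ and $N(L)$ from Lemma \ref{lem-cov}. Cover $E_\Phi(\alpha)\setminus Z$ by balls $B_{n_i}(y_i,\gamma)$ with $n_i\ge N(0)$ and $\sum_i e^{-sn_i}\le1$. Let $C_n$ be the union of the corresponding closed balls with $n_i=n$. If (i) fails, take instead the empty cover, $C_n=\emptyset$, $\theta=1/5$ and $\omega_0=N(L)=1$.

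In both cases \eqref{e-cov} holds for all ergodic $\nu$ with $\omega(\nu)<\omega_0$. We obtain a contradiction by finding a point of $E_\Phi(\alpha)\setminus Z$ which is not covered.

Put $\G_j=\{\mu:\omega(\mu)<(1-\theta/2)^j\omega_0\}$. Choose positive numbers $\epsilon_j$ decreasing to $0$ with $|\Phi_*-\alpha|\le\epsilon_j$ on $\G_j$, and let $\tau_j=24\epsilon_j/\theta$. Write $Z=\bigcup_jZ_j$ with $Z_j$ compact. Let $Y_0=X\setminus\bigcup_nC_n$. We construct ergodic measures $\eta_j\in\G_j$, integers $N_j$, and open sets $W_j$ with $\overline{W_j}\cap Z_j=\emptyset$, such that
$$Y_j=\{x\in Y_{j-1}\cap W_j:\ |f_n(x)-n\alpha|<\tau_jn\text{ for all }n\ge N_j\}$$
has positive $\eta_j$-measure. It suffices to find an ergodic $\eta_j\in\G_j$ with $\eta_j(Y_{j-1})>0$. Indeed, $N_j$ and $W_j$ then exist because $|\lambda_\Phi-\alpha|<\tau_j$ $\eta_j$-a.e.\ and $\eta_j(Z_j)=0$. By \eqref{e-cov} with $L=0$, any ergodic $\eta_1\in\G_1$ will do.

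Suppose $\eta_j(Y_j)>0$. Choose an ergodic $\mu$ with $\omega(\mu)<\frac12(1-\theta/2)^j\omega_0$. By convexity,
$$\bar\nu:=(1-\theta)\eta_j+\theta\mu\in\G_{j+1}.$$
Apply Lemma \ref{lem-max} to $\bar\nu$ and $\epsilon_j$ to get $G$ and $\mathcal V$. Since $\eta_j$ is ergodic, there is $L$ with $\eta_j(\bigcup_{l\le L}T^{-l}Y_j)>1-\theta$. Take $N\ge N(L)$ as in Lemma \ref{lem-max}(b), and let $B$ be the set in \eqref{e-cov}.

Let $O$ be the set of points of $W_1\cap\cdots\cap W_j$ which satisfy those conditions in the definitions of $Y_0,\ldots,Y_j$ that concern times $n<N$. It is open and contains $Y_j$. So $U=\bigcup_{l\le L}T^{-l}O$ is open, and $\bar\nu(U)>(1-\theta)^2>1-2\theta$. By the density assumption, there is an ergodic $\eta_{j+1}\in\G_{j+1}\cap\mathcal V$ with $\eta_{j+1}(U)>1-2\theta$. Therefore
$$\eta_{j+1}\big((U\cap G)\setminus B\big)>4\theta-2\theta-\theta>0.$$
Let $x$ belong to this set, and take $l\le L$ with $T^lx\in O$. For $n\ge N$ we have $T^lx\notin C_n$ and $|f_n(T^lx)-n\alpha|<\tau_jn$. As $\tau_j\le\tau_i$ for $i\le j$, it follows that $T^lx\in Y_j$. By invariance, $\eta_{j+1}(Y_j)>0$. This completes the induction.

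The compact sets $\overline{Y_j}$ are non-empty and decreasing. A point in their intersection lies in $E_\Phi(\alpha)\setminus Z$ and in none of the open balls $B_{n_i}(y_i,\gamma)$.
\end{proof}

\subsection{Potentials with tempered variation}
The upper bound in Theorem \ref{thm-2}(ii) comes from a standard gluing argument. We use specification in the following form. For each $\rho>0$ there is $M\ge1$ such that for every $n$ and every sequence $(x_i)_{i\ge0}$, some $z$ satisfies $d_n(T^{i(n+M)}z,x_i)\le\rho$ for all $i$.

\begin{lem}\label{lem-temp}
Under the assumptions of Theorem \ref{thm-2}{\rm(ii)}, $P(T,q\Phi)=P_\Phi(q)$ for all $q$, and $\htop(T,E_\Phi(\alpha))\le H_\Phi(\alpha)$ for all $\alpha$.
\end{lem}

\begin{proof}
An $(n,\gamma)$-separated subset of $\{|f_n-n\alpha|\le\epsilon n\}$ has cardinality at most $P_n(q,\gamma)e^{-n(q\alpha-|q|\epsilon)}$. By (B1) this gives, as in \cite[Lemma 4.4]{FH},
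\begin{equation}\label{e-count}
\htop(T,E_\Phi(\alpha))\le P(T,q\Phi)-q\alpha\qquad(q,\alpha\in\R).
\end{equation}
Taking $\alpha=\Phi_*(\nu)$ for ergodic $\nu$ and using (B2), we get $P_\Phi(q)\le P(T,q\Phi)$. It remains to prove the reverse inequality. For $q\ge0$ it is the variational principle of \cite{CFH}, so let $q<0$.

Fix $\gamma,\epsilon>0$. Choose $\rho<\gamma/2$ and a sub-additive $\Psi=\{g_n\}$ such that, for large $n$, $|f_n-g_n|\le\epsilon n$, and $|f_n(x)-f_n(y)|\le\epsilon n$ whenever $d_n(x,y)\le\rho$. Take $M$ for this $\rho$ and put $\ell=n+M$. Let $J$ be $(n,\gamma)$-separated, and put $\Sigma=\sum_{x\in J}\phi_n(x)^q$ and $p(x)=\phi_n(x)^q/\Sigma$.

Consider the compact set of points $z$ such that for each $i\ge0$ some $x_i\in J$ has $d_n(T^{i\ell}z,x_i)\le\rho$. Under $T^\ell$ it factors onto the full shift over $J$. Lift the Bernoulli measure with weights $p$ to a $T^\ell$-invariant measure $\nu_0$, and put $\nu=\frac1\ell\sum_{j<\ell}\nu_0\circ T^{-j}$. Then $\ell h_\nu(T)\ge-\sum_Jp\log p$. For $0\le j<\ell$ we have $g_{i\ell}(T^jz)\le\sum_{r=1}^{i-1}g_\ell(T^{r\ell}z)+O(1)$ as $i\to\infty$, so $\ell\Psi_*(\nu)\le\int g_\ell\,d\nu_0$. Since $g_\ell\le g_n+\max g_M$, we get $\ell\Phi_*(\nu)\le\sum_Jpf_n+4\epsilon\ell$ for large $n$. Hence
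$$\ell P_\Phi(q)\ge\sum_{x\in J}p(x)\big(qf_n(x)-\log p(x)\big)-4|q|\epsilon\ell=\log\Sigma-4|q|\epsilon\ell.$$
Take the supremum over $J$, let $n\to\infty$, and then let $\epsilon,\gamma\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-2}}

\begin{proof}[Proof of Theorem \ref{thm-2}]
The upper bounds are Lemmas \ref{lem-up} and \ref{lem-temp}. It remains to prove the inequality in (i) for $\alpha\notin\Gamma_\Phi$ with $H_\Phi(\alpha)>-\infty$.

First let $\alpha\in[P'_\Phi(-\infty),P'_\Phi(0-)]$, and put
$$\omega(\mu)=\max\{0,\ \Phi_*(\mu)-\alpha,\ H_\Phi(\alpha)-h_\mu(T)\}.$$
This function is convex, and its infimum is $0$ by \eqref{e-H1}. Ergodic measures are dense in $\{\omega<\epsilon\}$, by entropy density and the upper semi-continuity of $\Phi_*$. Any limit point $(\beta,s)$ of $(\Phi_*(\mu),h_\mu(T))$ as $\omega(\mu)\to0$ satisfies $\beta\le\alpha$ and $H_\Phi(\beta)\ge s\ge H_\Phi(\alpha)$. As $H_\Phi$ is strictly increasing here, $\beta=\alpha$. So Proposition \ref{pro-end} applies and gives the inequality.

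Now let $\alpha\in[P'_\Phi(0+),P'_\Phi(\infty)]\setminus\Gamma_\Phi$. This case is essentially that of \cite{FH}. By \eqref{e-H3}, $H_\Phi$ is not affine on any neighborhood of $\alpha$, so $(\alpha,H_\Phi(\alpha))$ is an extreme point of $\A$. By upper semi-continuity, some invariant $\mu$ has $\Phi_*(\mu)\ge\alpha$ and $h_\mu(T)\ge H_\Phi(\alpha)$. Both are equalities, because $H_\Phi$ is strictly decreasing here. By extremality, almost every ergodic component of $\mu$ has exponent $\alpha$ and entropy $H_\Phi(\alpha)$. Now apply (B2).
\end{proof}

\section{Lyapunov spectra on symbolic spaces}\label{S-5}

In this section $(X,T)$ is the one-sided full shift over $\{0,\ldots,m-1\}$. We identify a real function $g$ on words satisfying $g(vw)\le g(v)+g(w)$ with the potential $\{g(x_0\ldots x_{n-1})\}$. For a constant $C$ and a function $\chi\ge0$ on words, put
\begin{equation}\label{e-word}
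g(w)=C|w|-\sum_{0\le i\le j<|w|}\chi(w_i\ldots w_j).
\end{equation}
This function is sub-additive, and $g_*(\mu)=C-\sum_v\chi(v)\mu[v]$, where $[v]$ is the cylinder of the word $v$.

\begin{proof}[Proof of Theorem \ref{thm-3}]
For a word potential the exponents are bounded, and by Theorem \ref{thm-2}(ii) the spectrum equals $H_\Phi$ on $(-\infty,P'_\Phi(0-)]$. By Section \ref{S-2.2}, the conditions are therefore necessary, with $\alpha_0=P'_\Phi(0-)$.

Conversely, let $F$ satisfy the conditions. Put $\alpha_-=\min\{F\ge0\}$ and
$$\sigma(s)=\min\{\alpha:\ F(\alpha)\ge s\},\qquad0\le s\le\log m.$$
On $[\alpha_-,\alpha_0]$, $F$ is continuous, concave and strictly increasing. So $\sigma$ is continuous, convex and non-decreasing. We build the potential in four steps.

\medskip\noindent{\sl Step 1. A potential for the increasing part.}
We first show that every bounded, upper semi-continuous affine function $a$ on $\M(X,T)$ equals $g_*$ for some $g$ as in \eqref{e-word}. Such a function is the limit of a decreasing sequence of functions $\mu\mapsto\int\varphi_j\,d\mu$ with $\varphi_j\in C(X)$ (see \cite[Section I.1]{Alf}). After small changes, the sequence is strictly decreasing, each $\varphi_j$ is locally constant, and $\varphi_0$ is a constant $C$. Some Birkhoff average of $\varphi_{j-1}-\varphi_j$ is then positive everywhere. It depends only on the first $l_j$ coordinates, and we may take $l_1<l_2<\cdots$. Let $\chi$ be this average on words of length $l_j$, and $0$ on words of other lengths. Then $g_*=a$.

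In particular $e_*(\mu)=h_\mu(T)$ for some sub-additive function $e$ on words. Let $a(\mu)$ be the integral of $\sigma(h_\nu(T))$ over the ergodic components $\nu$ of $\mu$. This function is affine, and we claim that it is upper semi-continuous. Indeed, $\sigma$ is a uniform limit of finite maxima $\max_i(c_is+c_i')$ with $c_i\ge0$. So $a$ is a uniform limit of functions $g_*$, where $g(w)=\max_i(c_ie(w)+c_i'|w|)$ is sub-additive.

Hence there is a sub-additive function $b$ on words with $b_*=a$. By (P3) in Appendix \ref{A}, $\limsup_{|w|\to\infty}b(w)/|w|\le\alpha_0$.

\medskip\noindent{\sl Step 2. A compact set of ergodic measures.}
For $u\in[0,1)$ consider the Sturmian sequence $y_i=\lfloor\vartheta+(i+1)u\rfloor-\lfloor\vartheta+iu\rfloor$, with $\vartheta$ uniform in $[0,1)$. For $s\in[0,\log m]$ choose $p\in[0,1]$ so that the probability vector $(1-p+p/m,p/m,\ldots,p/m)$ has entropy $s$. Independently for each $i$, with probability $p$ replace $y_i$ by a uniformly chosen symbol. Let $\nu_{u,s}$ be the law of the resulting sequence.

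This measure is invariant and depends continuously on $(u,s)$. Its entropy is $s$, because $y$ has at most $l+1$ words of length $l$. For $s=\log m$ it is the uniform Bernoulli measure $\nu_{\max}$. For $s<\log m$ the measures are distinct, since $\nu_{u,s}[1]=(1-p)u+p/m$.

Fix a metric $\varrho$ for the weak* topology, and let $\mu_w$ be the invariant measure on the orbit of $www\cdots$. We claim that for each $\delta>0$,
\begin{equation}\label{e-conc}
\lim_{n\to\infty}n^2\sup_{u,s}\sum\big\{\nu_{u,s}[w]:\ |w|=n,\ \varrho(\mu_w,\nu_{u,s})>\delta\big\}=0.
\end{equation}
The first $l$ symbols of $y$ are constant on each arc cut out of $\R/\mathbb Z$ by the points $-iu$, $0\le i\le l$. The indicator of such an arc minus its length has the form $\{\vartheta+i'u\}-\{\vartheta+iu\}$, where braces denote fractional parts. Its Birkhoff sums under rotation by $u$ are therefore bounded by $l$. So the number of occurrences of a word of length $l$ at the first $n$ positions of $y$ is within $l(l+1)$ of its mean. Conditionally on $y$, the count of a fixed word in the perturbed sequence is a function of independent variables with bounded differences. The Azuma--Hoeffding inequality now gives \eqref{e-conc}. In particular each $\nu_{u,s}$ is ergodic.

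Put $s_i=(1-2^{-i})\log m$ for $i\ge0$. For $i\ge1$ let $u_i$ be an injective affine map sending $\{F\ge0\}$ into $[4^{-i}/2,4^{-i}]$, and put
$$\K_i=\{\nu_{u_i(\alpha),s}:\ \alpha\ge\alpha_0,\ s_{i-1}\le s\le\min(s_i,F(\alpha))\}.$$
These sets are compact because $F$ is upper semi-continuous. They are pairwise disjoint and converge to $\nu_{\max}$. So $\K=\{\nu_{\max}\}\cup\bigcup_i\K_i$ is compact, each $\K_i$ is open in $\K$, and the entropy is continuous on $\K$.

For $j\ge0$ define $\beta_j:\K\to\R$ as follows. On $\K_i$ with $i\le j$ put $\beta_j(\nu_{u_i(\alpha),s})=\alpha$. On the rest of $\K$ put $\beta_j=\max\{\alpha:F(\alpha)\ge s_j\}$. These functions are continuous and non-increasing in $j$, the function $\beta_0$ is constant, and
\begin{equation}\label{e-beta}
F(\beta_j(\nu))\ge\min\{h_\nu(T),s_j\}\qquad(\nu\in\K).
\end{equation}

\medskip\noindent{\sl Step 3. A potential for the remaining part.}
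We define $g$ by \eqref{e-word}, with $C=\beta_0+3/2$ and with $\chi$ supported on words of lengths $n_1<n_2<\cdots$. Put $n_0=0$ and $r_j(\mu)=C-\sum_{|v|\le n_j}\chi(v)\mu[v]$. We arrange inductively that
\begin{equation}\label{e-r}
2^{-j}<r_j-\beta_j<2^{1-j}\qquad\text{on }\K.
\end{equation}
This holds for $j=0$. Suppose it holds for $j$. Then $\zeta=r_j-\beta_{j+1}-\frac34\cdot2^{-j}$ is continuous and positive on $\K$. Choose $\delta\in(0,2^{-j})$ so that $r_j$ (on $\M(X,T)$) and $\zeta$ (on $\K$) vary by less than $2^{-j-3}$ over distances at most $2\delta$.

Let $n=n_{j+1}$ be large. Call a word $w$ of length $n$ {\it good} if $\varrho(\mu_w,\nu_w)\le\delta$ for some $\nu_w\in\K$, and fix such a $\nu_w$. Put $\chi(w)=\zeta(\nu_w)$ if $w$ is good, and $\chi(w)=n^2$ otherwise. By \eqref{e-conc}, for large $n$,
$$\Big|\sum_{|w|=n}\chi(w)\nu[w]-\zeta(\nu)\Big|<2^{-j-2}\qquad(\nu\in\K).$$
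This gives \eqref{e-r} for $j+1$. For $|w|=n$ we also have $g(w)=nr_j(\mu_w)-\chi(w)+O(1)$, with an error bound independent of $n$. So we may take $n$ so large that
\begin{equation}\label{e-dich}
\begin{cases}
|g(w)/n-\beta_j(\nu_w)|\le2^{2-j}&\text{if $w$ is good},\\
g(w)/n\le C-n&\text{otherwise}.
\end{cases}
\end{equation}
This completes the construction. By \eqref{e-r}, $g_*=\lim_j\beta_j$ on $\K$. If $\nu$ is ergodic and $\nu\notin\K$, then a $\nu$-generic point has only finitely many good prefixes, so $g_*(\nu)=-\infty$.

\medskip\noindent{\sl Step 4. The spectrum.}
Let $\Phi$ be the word potential with
$$\log\phi(w)=\max\{b(w),\ g(w),\ \alpha_-|w|\}.$$
By Jensen's inequality, $\Phi_*(\mu)\ge a(\mu)\ge\sigma(h_\mu(T))$ for every invariant $\mu$. For $s<\log m$ the measure $\nu_{0,s}$ is not in $\K$, so $\Phi_*(\nu_{0,s})=\sigma(s)$. By \eqref{e-H1}, $H_\Phi=F$ on $(-\infty,\alpha_0]$, and hence $P'_\Phi(0-)=\alpha_0$. By Theorem \ref{thm-2}(ii), the spectrum equals $F$ on $(-\infty,\alpha_0]$.

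Now let $\alpha>\alpha_0$. If $0\le s\le F(\alpha)$ and $s<\log m$, then $\nu_{u_i(\alpha),s}\in\K_i$ for some $i$. This measure has exponent $\alpha$ and entropy $s$. So $\htop(T,E_\Phi(\alpha))\ge F(\alpha)$ by (B2).

For the reverse inequality let $x\in E_\Phi(\alpha)$. By the last assertion of Step 1, $\lambda_g(x)=\alpha$. By \eqref{e-dich}, the prefix $w_j$ of $x$ of length $n_{j+1}$ is good for large $j$, and $\beta_j(\nu_{w_j})\to\alpha$. Any limit point $\nu$ of $(\nu_{w_j})$ lies in $V(x)\cap\K$. By \eqref{e-beta}, the upper semi-continuity of $F$ and the continuity of the entropy on $\K$, we have $h_\nu(T)\le F(\alpha)$. Hence $E_\Phi(\alpha)$ is empty if $F(\alpha)=-\infty$, and is contained in $R(F(\alpha))$ otherwise. Now (B3) finishes the proof.
\end{proof}

\section{An example}\label{S-6}

We show that the negligible sets in Theorems \ref{thm-1} and \ref{thm-2} are needed even for matrix products.

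\begin{ex}\label{ex-1}
There is a Lipschitz map $M$ from a full shift to $GL(3,\R)$ whose norm potential satisfies $\Phi_*\ge2$ and $E_\Phi(0)\ne\emptyset$. There is another one for which $\htop(T,E_\Phi(\alpha))>H_\Phi(\alpha)$ at some $\alpha\in(P'_\Phi(-\infty),P'_\Phi(0-))$.
\end{ex}

\begin{proof}[Construction]
Let $X=\{0,1\}^\N$ with $d(x,y)=2^{-n}$, where $n$ is the length of the common prefix. Let $z=0\,1^2\,0^4\,1^8\cdots$, and let $c(x)$ be half the distance from $x$ to the orbit of $z$. Put
$$
D_0={\rm diag}(e^{32},e^{-64}),\quad D_1={\rm diag}(e^{-64},e^{32}),\quad
B(x)=\begin{pmatrix}1&c(x)\\c(x)&1\end{pmatrix}D_{x_0},
$$
and let $M(x)$ be block diagonal with blocks $1$ and $B(x)$. Along the orbit of $z$, the products of $B$ are diagonal with entries at most $e^{32}$. Hence $\lambda_\Phi(z)=0$.

The two fixed points have exponent $32$. Let $x$ be any other recurrent point. Split $x$ into maximal constant blocks, and group the blocks into maximal {\it runs} in which each block is twice as long as the previous one. By recurrence, all blocks and runs are finite. The entries of a product of the matrices $B$ are sums of non-negative terms indexed by paths in $\{1,2\}$. Consider a path which uses the expanding coordinate on the last three blocks of each run (on all its blocks, if there are fewer), and which changes coordinate only on entering one of these blocks.

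Take any run but the first, and let $l$ be the length of its last block. The run has length less than $2l$. Its last block contributes $32l$ to the logarithm of the weight of the path. The blocks before the last three have total length less than $l/4$, so they contribute at least $-16l$. A change of coordinate occurs at a time $i$ just before a block of the run. The block after the run does not have length $2l$, so no prefix of $T^ix$ longer than $4l$ occurs in $z$. Thus $c(T^ix)\ge2^{-4l-1}\ge e^{-4l}$. In total the run contributes at least $32l-16l-12l=4l$, which exceeds twice its length. Hence $\Phi_*\ge2$.

For the second assertion let $\beta=\inf\Phi_*\in[2,32]$. Take the product of $X$ with the full shift over $N$ symbols, where $\log(N-1)\ge50$. Multiply $M$ by $e^{\varphi}$, where $\varphi$ equals $0$ on one symbol of the second factor and $100$ on the others. The new potential still has $\inf\Phi_*=\beta$, and $\Phi_*(\mu)\to\beta$ forces $\int\varphi\,d\mu\to0$. So $H_\Phi(\beta)\le\log2$. Thus for $\alpha$ slightly larger than $\beta$ we have $H_\Phi(\alpha)<1$ and $\alpha<P'_\Phi(0-)$. But $E_\Phi(\alpha)$ contains every point $(z,y)$ at which $\varphi$ has Birkhoff average $\alpha$. These points form a set of entropy at least $(\alpha/100)\log(N-1)\ge1$.
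\end{proof}

\appendix
\section{Properties of asymptotically sub-additive potentials}\label{A}

Let $\Phi=\{f_n\}$ be asymptotically sub-additive. The following facts are in \cite[Proposition A.1 and Lemma A.3]{FH}.
\begin{itemize}
\item[(P1)] If $\nu$ is ergodic, then $\lambda_\Phi=\Phi_*(\nu)$ $\nu$-a.e.
\item[(P2)] $\Phi_*$ is upper semi-continuous and bounded above, and $\Phi_*(\mu)$ is the integral of $\Phi_*$ over the ergodic components of $\mu$.
\item[(P3)] $\lim_n\frac1n\max_Xf_n=\max_\mu\Phi_*(\mu)$.
\end{itemize}

\begin{lem}\label{lem-A}
Let $\Phi$ be admissible.
\begin{itemize}
\item[(i)] If $c<\inf\Phi_*$, then $\{\max(f_n,cn)\}$ is admissible. It has the same $\Phi_*$, and the same level sets for $\alpha>c$. Its terms are uniformly $O(n)$, and its sub-additive approximations can be taken real-valued.
\item[(ii)] For each $\epsilon>0$ and all large $n$, $\Phi_*(\mu)\le\frac1n\int f_n\,d\mu+\epsilon$ for every $\mu\in\M(X,T)$.
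\item[(iii)] If $\{g_n\}$ is real-valued and sub-additive, then for each $p$ there is $K\ge0$ such that $g_n\le S_n(g_p/p)+K$ for all $n$.
\end{itemize}
\end{lem}

\begin{proof}
The maximum of two sub-additive potentials is sub-additive. Together with (P1)--(P3) this gives (i). For a sub-additive potential, (ii) holds for all $n$ with $\epsilon=0$, and the general case follows by approximation. For (iii), cut $[0,n)$ at the integers congruent to $i$ modulo $p$, apply sub-additivity, and average over $0\le i<p$.
\end{proof}

\begin{re}
In \cite[Remark 1.5(iv)]{FH} it is asked whether $\Phi$ must be asymptotically sub-additive if $f_{n+m}\le c_n+f_n+f_m\circ T^n$ with $c_n=o(n)$. The answer is yes, so such potentials fall within our setting. We may assume $c_n\ge0$. Let $g_n(x)$ be the minimum of $\sum_j(f_{n_j}(T^{i_j}x)+c_{n_j})$ over all partitions of $[0,n)$ into intervals $[i_j,i_j+n_j)$. Then $\{g_n\}$ is a sub-additive potential, and $f_n\le g_n\le f_n+c_n$.
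\end{re}

\begin{thebibliography}{99}

\bibitem{Alf} E. M. Alfsen, {\it Compact convex sets and boundary integrals}. Springer, 1971.

\bibitem{BS} L. Barreira and B. Saussol, Variational principles and mixed multifractal spectra. {\it Trans. Amer. Math. Soc.} {\bf 353} (2001), 3919--3944.

\bibitem{Boc} J. Bochi, An isolated Lyapunov exponent. arXiv:2503.23054.

\bibitem{BR} J. Bochi and M. Rams, The entropy of Lyapunov-optimizing measures of some matrix cocycles. {\it J. Mod. Dyn.} {\bf 10} (2016), 255--286.

\bibitem{Bow} R. Bowen, Topological entropy for noncompact sets. {\it Trans. Amer. Math. Soc.} {\bf 184} (1973), 125--136.

\bibitem{CFH} Y.-L. Cao, D.-J. Feng and W. Huang, The thermodynamic formalism for sub-additive potentials. {\it Discrete Contin. Dyn. Syst.} {\bf 20} (2008), 639--657.

\bibitem{CPZ} Y. Cao, Y. Pesin and Y. Zhao, Dimension estimates for non-conformal repellers and continuity of sub-additive topological pressure. {\it Geom. Funct. Anal.} {\bf 29} (2019), 1325--1368.

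\bibitem{Cli} V. Climenhaga, Topological pressure of simultaneous level sets. {\it Nonlinearity} {\bf 26} (2013), 241--268.

\bibitem{Cun} N. Cuneo, Additive, almost additive and asymptotically additive potential sequences are equivalent. {\it Comm. Math. Phys.} {\bf 377} (2020), 2579--2595.

\bibitem{DGR} L. J. D\'iaz, K. Gelfert and M. Rams, Entropy spectrum of Lyapunov exponents for nonhyperbolic step skew-products and elliptic cocycles. {\it Comm. Math. Phys.} {\bf 367} (2019), 351--416.

\bibitem{DHT} Y. Dong, X. Hou and X. Tian, Abundance of Smale's horseshoes and ergodic measures via multifractal analysis and various quantitative spectrums. arXiv:2207.02403.

\bibitem{EKW} A. Eizenberg, Y. Kifer and B. Weiss, Large deviations for $\mathbb Z^d$-actions. {\it Comm. Math. Phys.} {\bf 164} (1994), 433--454.

\bibitem{Eke} I. Ekeland, On the variational principle. {\it J. Math. Anal. Appl.} {\bf 47} (1974), 324--353.

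\bibitem{Fen} D.-J. Feng, Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices. {\it Israel J. Math.} {\bf 170} (2009), 355--394.

\bibitem{FH} D.-J. Feng and W. Huang, Lyapunov spectrum of asymptotically sub-additive potentials. {\it Comm. Math. Phys.} {\bf 297} (2010), 1--43; arXiv:0905.2680.

\bibitem{GIKN} A. S. Gorodetski, Yu. S. Ilyashenko, V. A. Kleptsyn and M. B. Nalsky, Nonremovable zero Lyapunov exponents. {\it Funct. Anal. Appl.} {\bf 39} (2005), 21--30.

\bibitem{HLT} X. Hou, W. Lin and X. Tian, Complete realization of multifractal entropy spectra and pressure functions. arXiv:2605.20617.

\bibitem{Mis} M. Misiurewicz, Topological conditional entropy. {\it Studia Math.} {\bf 55} (1976), 175--200.

\bibitem{Moh} R. Mohammadpour, Entropy spectrum of Lyapunov exponents for typical cocycles. arXiv:2210.11574.

\bibitem{MV} R. Mohammadpour and P. Varandas, Multifractal formalism of Lyapunov exponents for fiber-bunched linear cocycles. arXiv:2503.17045.

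\bibitem{Par} K. Park, Quasi-multiplicativity of typical cocycles. {\it Comm. Math. Phys.} {\bf 376} (2020), 1957--2004.

\bibitem{PS} C.-E. Pfister and W. G. Sullivan, Large deviations estimates for dynamical systems without the specification property. Application to the $\beta$-shifts. {\it Nonlinearity} {\bf 18} (2005), 237--261.

\bibitem{Roc} R. T. Rockafellar, {\it Convex analysis}. Princeton University Press, 1970.

\bibitem{Ste} J. M. Steele, Kingman's subadditive ergodic theorem. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 25} (1989), 93--98.

\end{thebibliography}

\end{document}
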